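\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\NC}{\operatorname{CSP}_{nc}}
\newcommand{\SCSP}{\operatorname{CSP}_{s}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\zero}{\boldsymbol{0}}

\begin{document}

\title{Beyond Boolean surjective CSPs: a dichotomy\\ for non-constant solutions on all finite domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a two-element domain, a solution of a constraint satisfaction problem (CSP) is surjective exactly when it is not constant. Creignou and H\'ebrard classified the complexity of finding such a solution in 1997. On larger domains the two requirements differ, and the complexity of neither is determined by polymorphisms.

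We first give a general method for deleting values from the lists of a CSP instance. It turns a procedure that would combine many unknown solutions into an easier one into an algorithm that finds an easy solution or proves that one of the ingredients does not exist.

As our main result, we use this method to extend the theorem of Creignou and H\'ebrard to all finite domains. For every finite constraint language, deciding whether an instance has a non-constant solution is either in P or NP-complete, and it is decidable which case applies. We also answer two questions of Zhuk on surjective CSPs over languages closed under primitive positive definitions.
\end{abstract}

\section{Introduction}

The complexity of constraint satisfaction problems (CSPs) on finite domains is completely understood~\cite{Bulatov,Zhuk}. Much less is known once trivial solutions are forbidden, although this is the natural formulation of many problems. Global minimum cut, for instance, is interesting only because putting all vertices on one side is not allowed. We begin with the definitions needed to state our results.

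A \emph{language} $\Gamma$ is a finite set of relations on a finite \emph{domain} $D$ of \emph{labels}. An \emph{instance} $I$ over $\Gamma$ consists of a finite set of variables and a set of constraints $R(y_1,\dots,y_r)$ with $R\in\Gamma$. A \emph{solution} is a map $s$ from the variables to $D$ such that $(s(y_1),\dots,s(y_r))\in R$ for every constraint. The problem $\CSP(\Gamma)$ asks whether a given instance has a solution. The problem $\SCSP(\Gamma)$ asks for a \emph{surjective} solution, and $\NC(\Gamma)$ asks for a \emph{non-constant} solution, that is, one that uses at least two labels.

If $|D|=2$, then $\NC(\Gamma)$ and $\SCSP(\Gamma)$ coincide. If $|D|\geq2$ and $\Gamma$ contains the \emph{constants}, by which we mean all singleton unary relations, then both are equivalent to $\CSP(\Gamma)$. On the Boolean domain, $\NC(\Gamma)$ has the same complexity as $\CSP(\Gamma)$ with the constants added~\cite{CH}. The next two examples show what changes on three labels.

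\begin{example}\label{ex:easy}
Let $D=\{0,1,2\}$. Define $p(x,y)=x$ if $\{x,y\}=\{1,2\}$ and $u(x,y)=x$ if $x,y\neq0$, and let both operations return $0$ otherwise. They preserve the relation
\[
\bigl\{(1,2,x,y,z): x,y,z\in\{1,2\}\text{ not all equal}\bigr\}\ \cup\ \bigl(\{(0,0)\}\times D^3\bigr),
\]
whose CSP with constants is NP-complete. Nevertheless, $\NC(\Gamma)$ is in P for every language $\Gamma$ preserved by $p$ and $u$. We verify this after Theorem~\ref{thm:main}.
\end{example}

\begin{example}\label{ex:pol}
Let $D=\{0,1,2\}$ and $R=\{(0,0,0,0),(1,1,0,0),(1,0,1,0),(1,0,0,1)\}$. The languages $\{R,\{2\}\}$ and $\{R\times\{2\}\}$ have the same polymorphisms. For the first, $\NC$ is NP-complete: using one extra variable in the first position of all constraints encodes \textsc{One-in-Three-SAT}. For the second, $\NC$ is in P. If a variable occurs both in a last position and in another position, there is no solution. Otherwise we assign $2$ to the variables in last positions and $0$ to the rest.
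\end{example}

\paragraph*{Related Work}

Schaefer classified Boolean CSPs~\cite{Schaefer}, and Creignou and H\'ebrard classified their non-constant, or surjective, version~\cite{CH}. Fulla, Uppman and \v{Z}ivn\'y extended the latter result to Boolean valued CSPs~\cite{FUZ}. Matl and \v{Z}ivn\'y~\cite{MZ} studied valued languages on larger domains that behave like Boolean ones up to constant factors, and asked which other non-Boolean languages are tractable. A recent preprint~\cite{Posets} gives polynomial-time algorithms for surjective cut problems defined by posets.

Surjective CSPs are surveyed in~\cite{BKM}. Chen gave algebraic criteria for their hardness~\cite{Chen14,Chen20}. Zhuk~\cite{Rainbow} proved that the no-rainbow problem is NP-hard and that polymorphisms do not determine the complexity of $\SCSP(\Gamma)$. He also disproved Chen's conjecture that $\SCSP(\Gamma)$ is equivalent to the CSP with constants, and asked whether the conjecture holds for languages with suitable closure properties. Schnoor and Schnoor~\cite{SS} found a similar failure of polymorphisms for the enumeration of solutions. To our knowledge, no classification of $\NC(\Gamma)$ was known on any domain with more than two labels.

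We use the following two results. Recall that a \emph{weak near-unanimity} (WNU) operation has arity at least two and satisfies $w(y,x,\dots,x)=w(x,y,x,\dots,x)=\dots=w(x,\dots,x,y)$. A \emph{Mal'tsev} operation satisfies $m(x,x,y)=m(y,x,x)=y$.

\begin{theorem}[\cite{Bulatov,Zhuk}]\label{thm:BZ}
Let $\Delta$ be a language containing the constants. Then $\CSP(\Delta)$ is in P if $\Delta$ has a WNU polymorphism, and NP-complete otherwise.
\end{theorem}

\begin{theorem}[\cite{BD}]\label{thm:BD}
If $\Delta$ has a Mal'tsev polymorphism, then $\CSP(\Delta)$ is in P.
\end{theorem}

The condition in Theorem~\ref{thm:BZ} is decidable~\cite{Siggers}.

\paragraph*{Contributions}

Our main result, Theorem~\ref{thm:main}, states that $\NC(\Gamma)$ is in P or NP-complete for every language on every finite domain, and gives a decidable criterion. It is a common generalisation of the theorem of Creignou and H\'ebrard and of Theorem~\ref{thm:BZ}, which we use as a black box.

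The criterion is stated in terms of families of lists and the partial polymorphisms defined on them. We call a family \emph{safe} if no such partial polymorphism is constant on the diagonal without being constant everywhere. On safe families, a few variables can control all the others, and the problem reduces to an ordinary CSP.

The main work is to show that unsafe families never cause hardness. An operation that witnesses unsafety can combine several solutions into a simpler non-constant one. This does not directly give an algorithm, since we know none of these solutions, and they need not exist. Our elimination lemma overcomes this difficulty, even when linearly many solutions are combined. A structural analysis then shows that every unsafe family admits a combination to which the lemma applies.

Several ingredients have precedents. The hardness proof uses the indicator construction~\cite{JCG}, in the spirit of~\cite{Chen14,Chen20}. Passing to minimal images follows P\'alfy~\cite{Palfy}, the calculations in Lemma~\ref{lem:additive} adapt arguments on subtractive algebras~\cite{Ursini}, and applying polynomials whose parameters are solutions recalls a technique of Mar\'oti~\cite{Maroti}.

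We do not classify $\SCSP(\Gamma)$ on three or more labels, and we do not treat valued languages. For $\SCSP$ we show that Chen's conjecture fails even for the language of all invariant relations of an algebra, which answers Questions~3 and~4 of~\cite{Rainbow}.

\paragraph*{Organisation}
Section~\ref{sec:elim} proves the elimination lemma. Section~\ref{sec:safe} introduces safe families and proves the hardness result, and Section~\ref{sec:unsafe} analyses unsafe families. The classification is completed in Section~\ref{sec:class}. Section~\ref{sec:clones} answers Zhuk's questions.

\section{Eliminating Values with Automata}
\label{sec:elim}

A \emph{list function} $A$ assigns a non-empty set $A(y)\subseteq D$ to each variable $y$. An \emph{$A$-solution} is a solution $s$ with $s(y)\in A(y)$ for all $y$. We write $A[y\mapsto c]$ for the list function obtained by replacing $A(y)$ with $\{c\}$.

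An \emph{automaton of width $w$} on $X_1\times\dots\times X_N$ has state sets $Z_0,\dots,Z_N$ of size at most $w$, with $|Z_0|=1$. It has transitions $\tau_j:Z_{j-1}\times X_j\to Z_j$ and an output map on $Z_N$. We assume that all states are reachable, and we identify the automaton with the function it computes.

In the next lemma, each variable has its own automaton. Together, the automata would turn solutions $s_1,\dots,s_N$ of an instance $I$ into a solution of an easier instance $I'$.

\begin{lemma}[Elimination]\label{lem:elim}
Fix a language $\Gamma$, an integer $w$, and a language $\Delta$ that contains the constants and has $\CSP(\Delta)$ in P. Suppose we are given
\begin{itemize}
\item an instance $I$ over $\Gamma$ and list functions $A_1,\dots,A_N$;
\item an instance $I'$ over $\Delta$ on the same variables, consisting of a unary constraint $y\in E(y)$ for each variable $y$ and a constraint $R'(y_1,\dots,y_r)$ for each constraint $R(y_1,\dots,y_r)$ of $I$;
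\item for each variable $y$, an automaton $F_y:A_1(y)\times\dots\times A_N(y)\to E(y)$ of width $w$.
\end{itemize}
Assume that, for each constraint $R(y_1,\dots,y_r)$ and all tuples $a^1,\dots,a^N\in R$ with $a^j_i\in A_j(y_i)$,
\begin{equation}\label{eq:compat}
\bigl(F_{y_1}(a^1_1,\dots,a^N_1),\ \dots,\ F_{y_r}(a^1_r,\dots,a^N_r)\bigr)\in R'.
\end{equation}
Then we can find in polynomial time either a solution of $I'$ or an index $j$ such that $I$ has no $A_j$-solution.
\end{lemma}

\begin{proof}
For $0\leq j\leq N$ we define an instance $J_j$ over $\Delta$. Its variables are the pairs $(y,z)$, where $z$ is a state of $F_y$ after $j$ steps, and $(y,z)$ is constrained to lie in $E(y)$. For each constraint $R(y_1,\dots,y_r)$ of $I$, consider the tuples of states $(z_1,\dots,z_r)$ that $F_{y_1},\dots,F_{y_r}$ reach by reading tuples $a^1,\dots,a^j$ as in the statement. For each of them we add the constraint $R'((y_1,z_1),\dots,(y_r,z_r))$. There are at most $w^r$ such tuples of states, and those for $j$ are easily computed from those for $j-1$.

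The instance $J_0$ is $I'$. By~\eqref{eq:compat}, the output maps form a solution of $J_N$. We decide all the instances $J_j$. If $J_0$ is satisfiable, we find a solution by fixing one variable at a time.

Otherwise, there is a $j$ such that $J_j$ has a solution $g$ and $J_{j-1}$ has none. If $s$ were an $A_j$-solution of $I$, then
\[
(y,z)\mapsto g\bigl(y,\tau_j(z,s(y))\bigr),
\]
with $\tau_j$ the transition of $F_y$, would be a solution of $J_{j-1}$. Hence we may return $j$.
\end{proof}

\section{Complexes of Lists}
\label{sec:safe}

This section introduces the notions in which our criterion is stated. All of them depend on the language $\Gamma$.

\subsection{Operations}

A \emph{complex} $\cB$ is a non-empty family of non-empty subsets of $D$, called \emph{faces}, that is closed under taking non-empty subsets. Its \emph{vertex set} $V(\cB)$ is the union of its faces. A family of non-empty sets \emph{generates} the smallest complex containing it. For a finite non-empty set $X$, let $\cB^X$ be the set of tuples $f\in D^X$ whose entries form a face.

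\begin{definition}
A \emph{$\cB$-operation} of arity $X$ is a map $h:\cB^X\to D$ with the following property. If $R\in\Gamma$ and $f_1,\dots,f_r\in\cB^X$ satisfy $(f_1(x),\dots,f_r(x))\in R$ for all $x\in X$, then $(h(f_1),\dots,h(f_r))\in R$.

The \emph{diagonal} of $h$ is the unary $\cB$-operation $\hat h(c)=h(c,\dots,c)$. The \emph{image} $h(\cB)$ is the complex generated by the sets $h(B^X)$ for $B\in\cB$.
\end{definition}

The unary $\cB$-operations depend only on $V(\cB)$. Compositions of operations are operations, provided that they are defined on all of $\cB^X$.

We often use the following composition. Let $h$ be a $\cB$-operation of arity $X$, and let $k$ be an operation of arity $Y$ on a complex containing $h(\cB)$. The $\cB$-operation $k*h$ of arity $Y\times X$ applies $h$ to each \emph{block} $\{y\}\times X$ and then applies $k$ to the results. Its diagonal is $\hat k\circ\hat h$ and its image is $k(h(\cB))$. The product $*$ is associative.

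\begin{definition}
A complex $\cB$ is \emph{safe} if every $\cB$-operation with a constant diagonal is constant.

For a unary $\cB$-operation $\gamma$, let $\cB_\gamma$ be the union of the images of all $\cB$-operations with diagonal $\gamma$. A safe complex $\cU$ with at least two vertices is \emph{tight} if, for every non-constant unary $\cU$-operation $\gamma$, there is a unary $\cU_\gamma$-operation $k$ with $k(\cU_\gamma)\subseteq\cU$ and $k\circ\gamma=\id$.
\end{definition}

Call a face of $\cU$ \emph{admissible} if it is maximal or a singleton. Let $\Gamma[\cU]$ be the language on $V(\cU)$ that consists of the admissible faces, as unary relations, and of the relations $R\cap(B_1\times\dots\times B_r)$ for $R\in\Gamma$ and admissible faces $B_i$. This language contains the constants.

\subsection{Tight Complexes}

\begin{lemma}\label{lem:hard}
If $\cU$ is tight, then $\CSP(\Gamma[\cU])$ reduces to $\NC(\Gamma)$ in polynomial time.
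\end{lemma}

\begin{proof}
Write an instance $J$ over $\Gamma[\cU]$ as a set of constraints over $\Gamma$ together with requirements $x\in B$, where $B$ is admissible. We may assume that $J$ has a variable and that every variable has a requirement.

We keep the constraints over $\Gamma$ and add a variable $r_c$ for each $c\in V(\cU)$. For each requirement $x\in B$ we add a gadget. Its variables are the tuples in $\cU^B$, and its constraints say that their values form a $\cU$-operation of arity $B$. We identify the constant tuple $(c,\dots,c)$ with $r_c$ and the tuple $\id_B$ with $x$. Call the resulting instance $I$.

If $s$ is a solution of $J$, assign $f(s(x))$ to each tuple $f$ in a gadget of $x$. This is a solution of $I$ in which $r_c$ has the value $c$, so it is not constant.

Conversely, let $s$ be a non-constant solution of $I$, and put $\gamma(c)=s(r_c)$. Every variable lies in a gadget, and on each gadget $s$ is a $\cU$-operation with diagonal $\gamma$. As $\cU$ is safe, $\gamma$ is not constant. Let $k$ be as in the definition of tightness. Then $k\circ s$ is a solution of $I$. On the gadget for $x\in B$, it is an operation $h$ with $\hat h=\id$ and $h(\cU)\subseteq\cU$.

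If $B$ is maximal, then $h(B^B)$ is a face containing $B$, so it equals $B$. If $B$ is a singleton, then $h(B^B)=B$ because $\hat h=\id$. In both cases $k(s(x))=h(\id_B)\in B$. Hence $k\circ s$ solves $J$.
\end{proof}

The next lemma plays the role that passing to a core plays for ordinary CSPs.

\begin{lemma}\label{lem:core}
Let $\cB$ be a safe complex with at least two vertices. Then there are a tight complex $\cU$ and a non-constant unary $\cB$-operation $\psi$ with $\psi(\cB)\subseteq\cU$.
\end{lemma}

\begin{proof}
Let $M=V(\cB)$. For a non-constant map $g:M\to D$, call a complex $\cC$ \emph{$g$-controlled} if $g(M)\subseteq V(\cC)$ and every $\cC$-operation whose diagonal is constant on $g(M)$ is constant. A union of $g$-controlled complexes is $g$-controlled, as one sees by restricting an operation to each of them. Let $\mathcal G$ be the set of those $g$ for which a $g$-controlled complex exists, and let $\cW_g$ be the largest one. Since $\cB$ is safe, $\id\in\mathcal G$ and $\cB\subseteq\cW_{\id}$.

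We claim that every non-constant $\cW_g$-operation $h$ satisfies
\begin{equation}\label{eq:control}
g':=\hat h\circ g\in\mathcal G\quad\text{and}\quad h(\cW_g)\subseteq\cW_{g'}.
\end{equation}
The map $g'$ is not constant, because $\cW_g$ is $g$-controlled. Suppose that an $h(\cW_g)$-operation $k$ has a diagonal that is constant on $g'(M)$. Then the diagonal of $k*h$ is constant on $g(M)$. So $k*h$ is constant, and therefore so is $k$. Thus $h(\cW_g)$ is $g'$-controlled, which proves~\eqref{eq:control}.

For $g,g'\in\mathcal G$, write $g\preceq g'$ if $g'=\gamma\circ g$ for a unary $\cW_g$-operation $\gamma$. By~\eqref{eq:control}, this is a preorder. Choose $g\succeq\id$ such that $g\preceq g'$ implies $g'\preceq g$.

The unary $\cW_g$-operations $e$ with $e\circ g=g$ map $\cW_g$ into itself, so they form a monoid. Choose such an $e$ with the fewest values. Passing to a power, we may assume $e\circ e=e$. Put $\cU=e(\cW_g)$. Then $e$ is the identity on $V(\cU)\supseteq g(M)$. By~\eqref{eq:control}, the map $\psi=g$ is a unary $\cB$-operation with $\psi(\cB)\subseteq\cW_g$, and hence $\psi(\cB)\subseteq\cU$.

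It remains to show that $\cU$ is tight. For each $\cU$-operation $h$, the $\cW_g$-operation $h*e$ extends $h$ and has the same image. So $\cU$ is $g$-controlled, and in particular safe.

Let $\gamma$ be a non-constant unary $\cU$-operation and put $g'=\gamma\circ g$. Applying~\eqref{eq:control} to the operations $h*e$ with $\hat h=\gamma$ gives $g\preceq g'$ and $\cU_\gamma\subseteq\cW_{g'}$. By the choice of $g$, there is a unary $\cW_{g'}$-operation $k$ with $k\circ g'=g$, and $k(\cW_{g'})\subseteq\cW_g$. The map $\pi=e\circ k\circ\gamma$ sends $\cU$ into $\cU$, and $\pi\circ e\circ g=g$. By the choice of $e$, it permutes $V(\cU)$. Its inverse is a power of $\pi$. So $\pi^{-1}\circ e\circ k$, restricted to $\cU_\gamma$, is the required operation.
\end{proof}

\section{The Structure of Unsafe Complexes}
\label{sec:unsafe}

Throughout this section, $\cB$ is an unsafe complex, and every relation of $\Gamma$ has a tuple with all entries in $V(\cB)$. We first map $\cB$ onto a complex that cannot be simplified further. We then describe two ways of producing faces of a safe complex from it.

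\subsection{Minimal Cones}

A label $z$ is a \emph{loop} if $(z,\dots,z)\in R$ for all $R\in\Gamma$. A \emph{cone} $(\cK,0)$ is a complex with at least two vertices, together with a loop $0$ that lies in every maximal face. Substituting $0$ for some arguments of a $\cK$-operation gives a $\cK$-operation. The \emph{base value} of a $\cK$-operation $h$ is $h(\zero)$, where $\zero=(0,\dots,0)$. We call $h$ \emph{full} if $h(\zero)=0$ and $h(K^X)=K$ for every maximal face $K$. Full operations are not constant.

\begin{lemma}\label{lem:cone}
There are a cone $(\cK,0)$ and a $\cB$-operation $p$, with $p(\cB)=\cK$ and with diagonal constantly $0$, such that:
\begin{enumerate}[(i)]
\item every non-constant unary $\cK$-operation is injective;
\item for every non-constant $\cK$-operation $h$, there is a full operation $h^+$ of the form $k*h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be a non-constant $\cB$-operation whose diagonal is constantly $z$. By our assumption on $\Gamma$, the label $z$ is a loop, so $(t(\cB),z)$ is a cone.

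If $h$ is a non-constant operation on a cone $(\cK,0)$, then $(h(\cK),h(\zero))$ is a cone. We call it \emph{reachable} from $(\cK,0)$. Reachability is a preorder on a finite set. Choose a cone $(\cK,0)$ that is reachable from $(t(\cB),z)$ and is reachable from every cone it reaches. Among such cones, choose one with the fewest vertices. Composing $t$ with an operation that witnesses reachability gives $p$. Property~(i) follows from the minimality of the number of vertices.

For~(ii), there is a $k_0$ such that $h'=k_0*h$ has image $\cK$ and base value $0$. Let $X$ be the arity of $h'$. Every maximal face equals $h'(K^X)$ for some maximal face $K$. By finiteness, $K\mapsto h'(K^X)$ permutes the maximal faces. Hence some product $h'*\dots*h'$ is full, and it has the form $k*h$.
\end{proof}

We fix $\cK$ and $p$. Note that
\begin{equation}\label{eq:plus}
h^+(f)=0\quad\text{whenever $h$ takes its base value on every block of $f$.}
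\end{equation}

Let $\cS$ be the union of all safe complexes with vertex set $V(\cK)$. The complex of singletons is one of them. The union is safe, as one sees by restricting an operation to each of them.

The \emph{rank} of a non-constant $\cK$-operation is the least number of distinct entries in a tuple on which it differs from its base value. Let $\kappa$ be the largest rank of any such operation. Then $\kappa=1$ if and only if $\cK$ is safe. By~\eqref{eq:plus}, there is a full operation $H$ of rank $\kappa$.

\begin{definition}
The \emph{axes} consist of the tuples with at most one non-zero entry. The cone $\cK$ is \emph{additive} if every $\cK$-operation that takes its base value everywhere on the axes is constant.
\end{definition}

\subsection{Non-Additive Cones}

Let $S=(S_b)_{b\in B}$ be a family of non-empty subsets of one face of $\cK$. A \emph{section} of $S$ is a tuple in $\prod_{b\in B}S_b$.

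\begin{lemma}\label{lem:absorbing}
Suppose that $\kappa\geq2$ and that $\cK$ is not additive. Then there are a face $B$ of size $\kappa$, a vertex $b^*\neq0$, and $\cK$-operations $G_N(\sigma_1,\dots,\sigma_N)$ for $N\geq1$, where each $\sigma_j$ is a tuple indexed by $B$, with the following properties.
\begin{enumerate}[(a)]
\item $G_N$ is computed by an automaton whose width does not depend on $N$.
\item $G_N(\id_B,\dots,\id_B)=b^*$, and $G_N(\sigma_1,\dots,\sigma_N)=0$ if some $\sigma_j$ is not injective.
\item For every family $S$ as above, the set
\[
\Val_N(S)=\bigl\{G_N(\sigma_1,\dots,\sigma_N):\{\sigma_1,\dots,\sigma_N\}\text{ is the set of all sections of }S\bigr\}
\]
is empty or a face of $\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a non-constant operation that has its base value on the axes. Choose a tuple on which it differs from its base value, with as few non-zero entries as possible. Substitute $0$ in the positions where this tuple is $0$. We obtain a non-constant operation $q$ of arity at least two that takes its base value whenever some argument is $0$.

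Divide the arguments of $q^+$ into two groups: the first arguments of the blocks, and all the others. By~\eqref{eq:plus}, $q^+$ returns $0$ if all arguments in either group are $0$.

Consider $q^+*\dots*q^+*H$, with $2^{|D|}$ factors $q^+$. We view it as a tree with $H$-gates at level $0$ and $q^+$-gates above. This operation is full. Its rank is at most $\kappa$, so it is non-zero on some tuple $f$ with at most $\kappa$ distinct entries. Let $B$ be the set of these entries, and let $C_j$ be the set of values of the gates at level $j$ on input $f$. Each $C_j$ contains a non-zero value. In particular $|B|=\kappa$, since $H$ has rank $\kappa$. There are levels $i<j$ with $C_i=C_j$. Call this set $C$, and choose $b^*\in C\setminus\{0\}$.

For each $c\in C$ we define two operations.
\begin{itemize}
\item Choose a gate at level $i$ with value $c$. Let $\iota_c(\sigma)$ be its value when every entry $b$ of $f$ is replaced by $\sigma(b)$.
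\item Choose a gate at level $j$ with value $c$, and cut its subtree at level $i$. Replace each level-$i$ gate with value $d$ by a variable $x_d$ if it is in the first group of arguments of its parent, and by $y_d$ otherwise. This defines $Q_c(x,y)$ for tuples $x,y$ indexed by $C$.
\end{itemize}
Put $\iota=(\iota_c)_{c\in C}$ and $Q=(Q_c)_{c\in C}$. All these operations map each maximal face into itself. We have $\iota(\id_B)=\id_C$ and $Q(\id_C,\id_C)=\id_C$. Moreover, $\iota(\sigma)=\zero$ if $\sigma$ is not injective, and $Q(\zero,y)=Q(x,\zero)=\zero$. Define
\[
x^1=\iota(\sigma_1),\qquad x^{n}=Q\bigl(x^{n-1},\iota(\sigma_n)\bigr),\qquad G_N(\sigma_1,\dots,\sigma_N)=x^N_{b^*}.
\]
Properties~(a) and~(b) follow.

For~(c), let $\cC$ be the complex generated by the non-empty sets $\Val_N(S)$ and the singletons in $V(\cK)$. It suffices to show that $\cC$ is safe. Suppose that $t$ is a $\cC$-operation whose diagonal is constantly $z$, and that $t(c_1,\dots,c_m)\neq z$. Then $c_1,\dots,c_m\in\Val_N(S)$ for some $S$. Write $c_i=G_N(\sigma^i_1,\dots,\sigma^i_N)$, where each of these $m$ sequences lists all sections of $S$.

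Let $\Omega=\bigcup_b S_b$. For $g\in\cK^\Omega$, put
\[
h_i(g)=G_N(g\circ\sigma^i_1,\dots,g\circ\sigma^i_N).
\]
The tuples $g\circ\sigma$, as $\sigma$ ranges over the sections of $S$, are exactly the sections of $gS=(g(S_b))_{b\in B}$. So $h_1(g),\dots,h_m(g)$ all lie in $\Val_N(gS)$. Hence $h=t(h_1,\dots,h_m)$ is a $\cK$-operation, and $h(\id_\Omega)\neq z$.

Now suppose that $g$ has at most $\kappa$ distinct entries. If $gS$ has a non-injective section, then $\Val_N(gS)=\{0\}$. Otherwise the $\kappa$ sets $g(S_b)$ are pairwise disjoint, so they are singletons, and $\Val_N(gS)$ is again a singleton. In both cases $h(g)=z$. Thus $h$ has base value $z$ and rank greater than $\kappa$, a contradiction.
\end{proof}

\subsection{Additive Cones}

\begin{lemma}\label{lem:additive}
Suppose that $\kappa\geq2$ and that $\cK$ is additive. Then there is a binary $\cK$-operation $x-y$ that maps each maximal face into itself and satisfies $x-0=x$ and $x-x=0$. Write $x\equiv y$ if $x-y=0$. On each maximal face, the following hold.
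\begin{enumerate}[(a)]
\item The relation $\equiv$ is an equivalence compatible with $-$, and $\{0\}$ is a class.
\item The operation $z-(y-x)$ induces a Mal'tsev operation on the classes.
\item There is an operation $\rho$, composed from $-$ and $0$ and the same for all faces, such that $\rho(x,y)\equiv x$ always holds and $\rho(x,y)=y$ whenever $x\equiv y$.
\item Every class is a face of $\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
The full operation $H$ is $0$ on the diagonal. By additivity, it is non-zero somewhere on the axes, say $H(a,0,\dots,0)\neq0$. By Lemma~\ref{lem:cone}(i), the map $\alpha(x)=H(x,0,\dots,0)$ is injective, so it permutes each maximal face. Its inverse is a power of $\alpha$. Define $x-y=\alpha^{-1}(H(x,y,\dots,y))$.

A \emph{term} is an operation composed from $-$ and $0$. Identities between terms refer to all arguments from a common face. By additivity, a term that vanishes on the axes is identically $0$. We claim that, for every term $q$,
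\begin{equation}\label{eq:term}
\text{if }q(x,x,\bar z)=0\text{ identically, then }q(x,y,\bar z)=0\text{ whenever }x\equiv y.
\end{equation}

Assume first that, in addition, $q(x,0,\zero)=0$ identically. Put $\beta(y)=q(0,y,\zero)$. The term $\beta(y)-q(x,y,\bar z)$ vanishes on the axes, and hence everywhere. Setting $x=y$ gives $\beta=0$. So $q$ itself vanishes on the axes, and hence everywhere.

In general, apply this special case to the term $q(x,y,\bar z)-q(x-y,0,\zero)$. It shows that this term is identically $0$. If $x\equiv y$, the term equals $q(x,y,\bar z)$. This proves~\eqref{eq:term}.

Applying~\eqref{eq:term} to $y-x$ shows that $\equiv$ is symmetric. Applying it to $(x-z)-(y-z)$ and $(z-x)-(z-y)$ shows that $\equiv$ is transitive and compatible with $-$. Since $x-0=x$, the class of $0$ is $\{0\}$. This proves~(a).

Let $\nu(x)=0-(0-x)$. The term $(y-(y-x))-\nu(x)$ vanishes on the axes, so $y-(y-x)\equiv\nu(x)$. Setting $y=x$ gives $x\equiv\nu(x)$. Therefore
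\[
y-(y-x)\equiv x.
\]
Together with $z-(x-x)=z$, this proves~(b).

As $\nu(x)\equiv x$, the term $\nu$ is not constant. By Lemma~\ref{lem:cone}(i), it is a permutation, and $\nu^{-1}$ is a term with $\nu^{-1}(x)\equiv x$. The term $\rho(x,y)=y-(y-\nu^{-1}(x))$ satisfies~(c). It also satisfies $\rho(x,0)=x$.

For~(d), let $\cC$ be the complex generated by the classes, and let $t$ be a $\cC$-operation of arity $m$ whose diagonal is constantly $z$. By~(c),
\[
h(x_1,\dots,x_m)=t\bigl(x_1,\rho(x_1,x_2),\dots,\rho(x_1,x_m)\bigr)
\]
is a $\cK$-operation that extends $t$. If $x_2=\dots=x_m=0$, then all arguments of $t$ equal $x_1$. If $x_1=0$, they all equal $0$. So $h$ has the value $z$ on the axes, and is therefore constant. Thus $\cC$ is safe.
\end{proof}

\section{Classifying Non-Constant CSPs}
\label{sec:class}

We now combine the elimination lemma with the results of the previous section.

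\begin{lemma}\label{lem:step}
Suppose that $\CSP(\Gamma[\cU])$ is in P for every tight complex $\cU$. Let $\cB$ be an unsafe complex such that every relation of $\Gamma$ has a tuple with all entries in $V(\cB)$. Suppose we are given an instance $I$ and a list function $L$ whose lists generate $\cB$, and that some variable $r$ has $|L(r)|=1$. Then we can find in polynomial time either a non-constant solution of $I$, or a variable $y$ and a label $c\in L(y)$ such that $I$ has no $L[y\mapsto c]$-solution.
\end{lemma}

\begin{proof}
Let $\cK$, $p$ and $\cS$ be as in Section~\ref{sec:unsafe}, and let $m$ be the number of arguments of $p$. Lemma~\ref{lem:core} gives a tight complex $\cU$ and a non-constant unary $\cS$-operation $\psi$ with $\psi(\cS)\subseteq\cU$. Since $V(\cS)=V(\cK)$, the map $\psi$ is injective by Lemma~\ref{lem:cone}(i). These objects depend only on $\Gamma$ and $\cB$.

Put $K(y)=p(L(y)^m)$. The sets $K(y)$ generate $\cK$, each of them contains $0$, and $K(r)=\{0\}$.

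A \emph{test} consists of list functions $A_1,\dots,A_N$ and automata $P_y$ of constant width such that
\begin{itemize}
\item the automata satisfy~\eqref{eq:compat} with $R'=R$;
\item the range of each $P_y$ is a face of $\cS$;
\item two of the automata compute constant functions with different values.
\end{itemize}
Given a test, let $E(y)$ be an admissible face of $\cU$ that contains the range of $\psi\circ P_y$, chosen to be a singleton when $P_y$ is constant. Apply Lemma~\ref{lem:elim} to the automata $\psi\circ P_y$, with $\Delta=\Gamma[\cU]$ and $R'=R\cap\prod_iE(y_i)$. Every solution of the resulting instance $I'$ is a solution of $I$, and it is non-constant because $\psi$ is injective. So a test yields either a non-constant solution, in which case we stop, or an index $j$ such that $I$ has no $A_j$-solution. In the latter case we say that it \emph{refutes} $A_j$.

\paragraph*{Case 1:} Assume that $\kappa=1$, so that $\cK\subseteq\cS$. Choose a variable $u$ and $\beta\in L(u)^m$ with $p(\beta)\neq0$. Let $A_i=L[u\mapsto\beta_i]$ for $1\leq i\leq m$, and let every $P_y$ compute $p$. This is a test, since $P_u$ is constantly $p(\beta)$ and $P_r$ is constantly $0$. If it refutes $A_i$, we return $(u,\beta_i)$.

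\paragraph*{Case 2:} Assume that $\kappa\geq2$ and that $\cK$ is not additive. Let $B$, $b^*$ and $G_N$ be as in Lemma~\ref{lem:absorbing}. Choose a variable $u$ with $B\subseteq K(u)$. For each $b\in B$, choose $(\beta_{b,1},\dots,\beta_{b,m})\in L(u)^m$ on which $p$ takes the value $b$.

For each $c\in L(u)$ we maintain a list function $L_c$, initially $L[u\mapsto c]$. The invariant is that every $L[u\mapsto c]$-solution is an $L_c$-solution. For each variable $y$, define the family $S(y)$ by
\[
S_b(y)=p\bigl(L_{\beta_{b,1}}(y)\times\dots\times L_{\beta_{b,m}}(y)\bigr)\subseteq K(y)\qquad(b\in B).
\]

We create one \emph{round} for each variable $y$ and each section $\sigma$ of $S(y)$. For this round, choose labels $a_{b,i}\in L_{\beta_{b,i}}(y)$ with $p(a_{b,1},\dots,a_{b,m})=\sigma(b)$ for all $b\in B$. The round consists of the $\kappa m$ list functions
\[
L_{\beta_{b,i}}[y\mapsto a_{b,i}]\qquad(b\in B,\ 1\leq i\leq m).
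\]
The number $N$ of rounds is linear in the number of variables.

In each round, the automaton $P_x$ of a variable $x$ applies $p$ to each of the $\kappa$ groups of $m$ inputs. This gives a section of $S(x)$. The automaton outputs $G_N$ applied to the $N$ sections. Its width is constant by Lemma~\ref{lem:absorbing}(a).

All the automata compute restrictions of one $\cB$-operation, so~\eqref{eq:compat} holds. Every section of $S(x)$ is produced in the round created for it. Thus the range of $P_x$ lies in $\Val_N(S(x))$, and it is a face of $\cS$ by Lemma~\ref{lem:absorbing}(c). The only section of $S(u)$ is $\id_B$, and the only section of $S(r)$ is $\zero$. So $P_u$ is constantly $b^*$ and $P_r$ is constantly $0$. Hence we have a test.

If it refutes $L_c[y\mapsto a]$, we delete $a$ from $L_c(y)$, which preserves the invariant. If $L_c(y)$ becomes empty, we return $(u,c)$. Otherwise we rebuild the test and repeat. There are only linearly many deletions.

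\paragraph*{Case 3:} Assume that $\kappa\geq2$ and that $\cK$ is additive. We use Lemma~\ref{lem:additive}. Replacing $p(\bar x)$ by $p(\bar x)-p(\bar x')$, with new variables $\bar x'$, keeps the diagonal equal to $0$ and keeps the image equal to $\cK$. It replaces each $K(y)$ by its superset $K(y)-K(y)$. After a constant number of such replacements, we may assume that each $K(y)$ is closed under $-$.

We first solve the instance modulo $\equiv$. Let the domain of $\Delta$ be the disjoint union of the sets $K/{\equiv}$, where $K$ ranges over the faces of $\cK$ closed under $-$. Its relations are these sets, the constants, and the images of the relations $R\cap(K_1\times\dots\times K_r)$ modulo $\equiv$. By Lemma~\ref{lem:additive}(b), $\Delta$ has a Mal'tsev polymorphism: triples that mix different sets $K/{\equiv}$ can be treated in any way consistent with the Mal'tsev identities. So $\CSP(\Delta)$ is in P by Theorem~\ref{thm:BD}.

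Choose $u$, $\beta$ and $A_1,\dots,A_m$ as in Case~1. Let $F_y$ compute the class of $p$ in $K(y)/{\equiv}$. Let $E(u)$ consist of the class of $p(\beta)$, and let $E(y)=K(y)/{\equiv}$ for $y\neq u$. Apply Lemma~\ref{lem:elim}. If it returns an index $i$, we return $(u,\beta_i)$. Otherwise we obtain a class $v(y)\subseteq K(y)$ for each variable $y$, such that $0\notin v(u)$ and
\begin{equation}\label{eq:classes}
R\cap\bigl(v(y_1)\times\dots\times v(y_r)\bigr)\neq\emptyset\quad\text{for every constraint }R(y_1,\dots,y_r).
\end{equation}

We now lift these classes to labels. Enumerate the variables as $x_1,\dots,x_n$ with $x_n=u$. For each $j$, choose $a^j\in L(x_j)^m$ with $p(a^j)\in v(x_j)$. Round $j$ consists of the list functions $L[x_j\mapsto a^j_i]$ for $1\leq i\leq m$.

The automaton $P_y$ applies $p$ to the inputs of round $j$ and obtains a label $k_j\in K(y)$. Its state records the inputs of the current round and the table of the map
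\[
v(y)\to v(y),\qquad \xi\mapsto\rho\bigl(\cdots\rho(\rho(\xi,k_1),k_2)\cdots,k_j\bigr),
\]
where $j$ is the last completed round. This map is well defined by Lemma~\ref{lem:additive}(c). If $y=x_j$, then $k_j\in v(y)$, so round $j$ sends all of $v(y)$ to $k_j$. Hence the final map is constant, and $P_y$ outputs its value.

To check~\eqref{eq:compat}, take a tuple as in~\eqref{eq:classes} and use its entries as the starting values $\xi$. Each round applies $\rho$ to two tuples of $R$, so the final tuple lies in $R$. It is the tuple of outputs, because the outputs do not depend on $\xi$.

The range of $P_y$ lies in $v(y)$, which is a face of $\cS$ by Lemma~\ref{lem:additive}(d). Finally, $P_u$ is constantly $p(a^n)\neq0$ and $P_r$ is constantly $0$. So we have a test. If it refutes $L[x_j\mapsto a^j_i]$, we return $(x_j,a^j_i)$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
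Let $\Gamma$ be a finite language on a finite domain. Suppose that, for every $\Gamma'\subseteq\Gamma$ and every complex $\cU$ that is tight with respect to $\Gamma'$, the language $\Gamma'[\cU]$ has a WNU polymorphism. Then $\NC(\Gamma)$ is in P, and a non-constant solution can be found in polynomial time if one exists. Otherwise, $\NC(\Gamma)$ is NP-complete. The condition is decidable.
\end{theorem}

\begin{proof}
The problem is clearly in NP. If the condition fails, it is NP-hard by Theorem~\ref{thm:BZ} and Lemma~\ref{lem:hard}.

Assume that the condition holds, and let $I$ be an instance. We try every set $M\subseteq D$ with $|M|\geq2$ and every choice of distinct variables $r_c$ for $c\in M$. Put $L(r_c)=\{c\}$, and put $L(y)=M$ for all other variables. There are polynomially many choices, and every non-constant solution is an $L$-solution for one of them. It therefore suffices, for each choice, to find some non-constant solution or to establish that there is no $L$-solution.

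Let $\Gamma'$ consist of the relations of $\Gamma$ that have a tuple with all entries in $M$. If $I$ uses any other relation, there is no $L$-solution. Otherwise we work over $\Gamma'$. Let $\cB$ be the complex generated by the current lists. Its vertex set is $M$.

While $\cB$ is unsafe, we apply Lemma~\ref{lem:step}. It either finds a non-constant solution or allows us to delete a label from a list without losing any $L$-solution. If a list becomes empty, there is no $L$-solution. After linearly many deletions, we have finished or $\cB$ is safe.

If $\cB$ is safe, take $\psi$ and $\cU$ from Lemma~\ref{lem:core}. Put $E(r_c)=\{\psi(c)\}$ for $c\in M$. For every other variable $y$, let $E(y)$ be a maximal face of $\cU$ containing $\psi(L(y))$. Finding an $E$-solution is an instance of $\CSP(\Gamma'[\cU])$, which is in P by Theorem~\ref{thm:BZ}. Every $E$-solution is non-constant, because $\psi$ is not constant on $M$. If there is no $E$-solution, then there is no $L$-solution $s$, since $\psi\circ s$ would be one.

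For decidability, let $h$ be a $\cB$-operation and let $f_1,\dots,f_d$ be tuples over one face. Identify any two arguments of $h$ at which all the $f_i$ agree. The resulting operation has at most $|D|^d$ arguments and the same diagonal, and it takes the values $h(f_1),\dots,h(f_d)$ on tuples over that face. Hence safety can be checked on operations with at most $|D|$ arguments. Likewise, $\cB_\gamma$ can be computed from operations with at most $|D|^{|D|}$ arguments. So tightness is decidable, and so is the existence of a WNU polymorphism of $\Gamma'[\cU]$.
\end{proof}

We return to Example~\ref{ex:easy}. The operation $p$ defined there has a constant diagonal and $p(1,2)\neq0$, so no safe complex contains $\{1,2\}$. On $\{0,1\}$ and on $\{0,2\}$, the operation $u$ agrees with $\min$. Thus $\min$ is a WNU polymorphism of $\Gamma'[\cU]$ for every tight $\cU$, and $\NC(\Gamma)$ is in P.

\section{Surjective CSPs over Relational Clones}
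\label{sec:clones}

The phenomenon behind Example~\ref{ex:easy} also occurs for surjective solutions. Zhuk~\cite[Questions~3 and~4]{Rainbow} asked whether $\SCSP(\Gamma)$ is equivalent to the CSP with constants when $\Gamma$ is closed under projections, or when $\Gamma$ consists of all invariant relations of an algebra. Unless $\mathrm P=\mathrm{NP}$, both answers are negative. In this section languages may be infinite, and relations are given by listing their tuples.

\begin{theorem}
There is an algebra on four elements whose language $\Gamma$ of invariant relations has $\SCSP(\Gamma)$ in P, while the CSP over $\Gamma$ with constants is NP-complete.
\end{theorem}

\begin{proof}
On $D=\{0,a,b,c\}$, define
\[
u(x,y)=\begin{cases}x&\text{if }x=y\text{ or }\{x,y\}=\{a,b\},\\0&\text{otherwise,}\end{cases}
\qquad
t(x,y)=\begin{cases}x&\text{if }x=y\in\{a,b\},\\c&\text{if }\{x,y\}=\{a,b\},\\0&\text{otherwise.}\end{cases}
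\]
Both operations preserve the relation
\[
\bigl\{(c,x,y,z):x,y,z\in\{a,b\}\text{ not all equal}\bigr\}\cup\bigl(\{0\}\times D^3\bigr).
\]
With the constant $\{c\}$, it encodes \textsc{Not-All-Equal-3-SAT}.

For the algorithm, let $x\wedge y$ be $x$ if $x=y$ and $0$ otherwise. This is a semilattice operation, so instances whose relations it preserves are solvable in polynomial time~\cite{JCG}. The polymorphism $g(x)=t(x,x)$ sends $c$ to $0$ and fixes the other labels. On $\{0,a,b\}$, the polymorphism $g\circ t$ agrees with $\wedge$.

We try all choices of variables $r_0,r_a,r_b,r_c$ and look for a solution in which each $r_d$ has the value $d$. For every variable $y$ and each $d\in\{a,b\}$, we decide whether there is a solution with values in $\{0,a,b\}$ that sends $r_0,r_a,r_b,y$ to $0,a,b,d$, respectively. If for some $y$ there are such solutions $s$ and $s'$ for both choices of $d$, then $t(s,s')$ is a surjective solution.

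Otherwise, applying $g$ shows that each variable avoids a known label $a$ or $b$ in every solution we are looking for. We may thus restrict each variable to $\{0,a,c\}$ or to $\{0,b,c\}$. Both sets are closed under $u$, which agrees with $\wedge$ on them. The restricted instance, with $r_0,r_a,r_b,r_c$ fixed, is therefore solvable in polynomial time.
\end{proof}

\section{Conclusions}

We have classified the complexity of finding a non-constant solution for every finite language on every finite domain. Hardness always comes from an ordinary CSP on a tight complex of lists. All other choices between labels can be removed in polynomial time by the elimination lemma.

Two extensions seem natural. The first is to require that one prescribed label be used, which is the simplest lower bound in the sense of~\cite{MZ}. Lemma~\ref{lem:elim} applies there without change, but our analysis of cones uses the fact that every label other than $0$ counts as non-trivial. The second is to minimise a valued objective over non-constant assignments, which would extend the classification of~\cite{FUZ} to all finite domains. For non-negative cost functions, Theorem~\ref{thm:main} determines the complexity of deciding whether this minimum is zero. Computing a positive minimum will presumably also require the enumeration of near-optimal solutions, as in~\cite{FUZ,MZ}.

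\end{document}
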